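\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hL}{\widehat L}
\newcommand{\tL}{\widetilde L}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}_{\bar n}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{A short proof of the multi-cut asymptotics for the partition function
and the linear eigenvalue statistics of $\beta$ matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shcherbina's asymptotic formulas for the partition function of a $\beta$ matrix model
with a multi-cut real analytic potential and for the generating functional of its linear eigenvalue statistics.
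The model is joined to a product of Gaussian ensembles by a path of real Hamiltonians. Along this path, one
integration by parts gives the first two moments of linear statistics. The theta function, the Fredholm determinant
and the one-cut constants all come from these two moments. The test function needs only five derivatives, and the
one-cut constants are obtained in closed form.
\end{abstract}

\section{Introduction and main results}\label{s:1}

The $\beta$ matrix model with potential $V$ is the probability density on $\mathbb{R}^n$ given by
\begin{equation}\label{model}
p_{n,\beta}=Q_{n,\beta}^{-1}[V]\,e^{\beta H/2},\qquad
H=-n\sum_{i=1}^nV(\lambda_i)+\sum_{i\ne j}\log|\lambda_i-\lambda_j|.
\end{equation}
Here $\beta>0$, $Q_{n,\beta}[V]$ is the partition function, and $V$ is a continuous function with
\begin{equation}\label{growth}
\liminf_{|x|\to\infty}\frac{V(x)}{2\log|x|}>1.
\end{equation}
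We put
\[\theta=\beta/2,\qquad \gamma=2/\beta-1,\qquad\text{so that}\quad\theta\gamma=1-\theta.\]
Measures are identified with their densities when they have one, and $(u,\varphi)=\int\varphi\,du$. For a kernel $K$
we write $Ku(x)=\int K(x,y)\,du(y)$ and $K[u,u']=(u',Ku)$. The kernel $\log|x-y|$ is denoted by $L$.

The leading term of $\log Q_{n,\beta}[V]$ is $\theta n^2\mathcal{E}[V]$, where $\mathcal{E}[V]$ is the maximum of
$L[u,u]-(u,V)$ over probability measures $u$ \cite{BPS,Jo}. The maximizer $\rho$ is the equilibrium measure. It has
a compact support $\sigma$, and is characterized by the fact that
\[v=2L\rho-V\]
equals its maximum everywhere on $\sigma$. As in \cite{S13}, we normalize so that $\sigma\subset(-1,1)$ and $v=0$
on $\sigma$. Then $\mathcal{E}[V]=-L[\rho,\rho]$. The fluctuations of a linear eigenvalue statistic are described by
\begin{equation}\label{Z}
Z_{n,\beta}[h]=\int e^{\theta(\N[h]-n(\rho,h))}p_{n,\beta}\,d\lambda,\qquad \N[h]=\sum_{i=1}^nh(\lambda_i).
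\end{equation}

If $\sigma$ is one interval, these fluctuations are asymptotically Gaussian by a theorem of Johansson \cite{Jo},
and $\log Q_{n,\beta}$ was expanded in \cite{KS,BG1}. If $\sigma$ consists of several intervals, eigenvalues can pass
from one to another and a theta function appears. This was predicted in \cite{BDE}; for $\beta=2$ see
\cite{Pa,CFWW}. For all $\beta$, the asymptotics of $Z_{n,\beta}[h]$ and $Q_{n,\beta}[V]$ were found by Shcherbina
\cite{S13}. She linearizes the interaction between the intervals by a Gaussian integral of growing dimension.
This calls for a one-cut theorem for complex test functions, a splitting of the interaction into positive operators,
and separate estimates on five regions of integration. The change of variables method of \cite{S14} also relies on this
linearization.

Borot and Guionnet \cite{BG2} obtained the expansion to all orders for analytic perturbations of $V$; see also
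\cite{BGK,Gu}. They fix the filling fractions and switch off the interaction between the intervals gradually.
Their proof uses the hierarchy of loop equations, the equilibrium problem with prescribed filling fractions, and
the smooth dependence of its solution on these fractions. The shorter arguments of \cite{BLS,LLW} treat the cases
in which the limit is Gaussian, and give neither the theta function nor the multi-cut constant term.

Our aim is to prove the main theorem of \cite{S13} directly, without assuming any one-cut expansion. From
\cite{S11,S13} we take the effective potentials and the operators $D$ and $\G$. The interpolation of the interaction
is that of \cite{BG2}, and the interpolation to a Gaussian potential is that of \cite{KS,BG1,S13}. Loop equations
with smooth real test functions are used as in \cite{BFG,BLS,LLW}. Three things make the proof short.
\begin{itemize}
\item We confine the eigenvalues by a soft wall, chosen so that Tricomi's one-interval formula solves the linearized
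loop equation exactly. There are then no boundary terms and no outliers to estimate along the interpolation.
\item The loop equation is tested only against constants and linear statistics. One mean square inequality, applied
twice, bounds its remainder.
\item The centering does not depend on the filling numbers, and the error is a small multiple of the square of their
deviation. The Gaussian weights of the theta function absorb such an error, so no constrained equilibrium problem arises.
\end{itemize}
We do not recover the higher order terms of \cite{BG2}. The assumptions on $V$ are those of \cite{S13}.

\medskip\noindent\textbf{Condition C1.} \textit{The potential $V$ is real analytic and obeys (\ref{growth}), and
$\sigma$ is the union of $q$ disjoint intervals $\sigma_\alpha=[a_\alpha,b_\alpha]=[x_\alpha-d_\alpha,x_\alpha+d_\alpha]$.}

\medskip\noindent\textbf{Condition C2.} \textit{We have $v<0$ outside $\sigma$, and on each $\sigma_\alpha$
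\begin{equation}\label{rho}
\rho=\frac1{2\pi}P|X|^{1/2},\qquad X(x)=(x-a_\alpha)(x-b_\alpha),
\end{equation}
where $P$ is real analytic and positive near $\sigma_\alpha$.}

\medskip
Thus $P$ and $X$ are defined interval by interval, and the square roots belonging to the other intervals are included
in $P$. We take the branch $X^{1/2}(z)\sim z$. Let $\sigma_\varepsilon$ be the closed $\varepsilon$-neighborhood
of $\sigma$. Fix $\varepsilon$ so small that $J=\sigma_\varepsilon$ lies in $(-1,1)$, has $q$ components
$J_\alpha\supset\sigma_\alpha$, and $P$ is analytic and positive on $J$. Write $\|\cdot\|_k$ for the norm of $C^k(J)$.
For a real continuous $h$ on $\mathbb{R}$ put
\[\|h\|=\|h\|_5+\sup_{\mathbb{R}}\frac{|h|}{1+|V|}.\]
The second term is there to control the integral (\ref{Z}) away from $J$.

On $J\times J$ split $L=\hL+\tL$, where $\hL$ is the restriction of $L$ to $\bigcup_\alpha J_\alpha\times J_\alpha$.
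The kernel $\tL$ is smooth. Let
\[\mu_\alpha=\int_{\sigma_\alpha}\rho,\qquad \omega_\alpha=\pi^{-1}|X|^{-1/2}\mathbf{1}_{\sigma_\alpha},\qquad
\mathcal{H}=L_2(\sigma,|X|^{1/2}dx).\]
Since $\sigma\subset(-1,1)$, the form $L$ is negative definite on $\mathcal{H}$ \cite[Ch.~I]{La}, and hence so is $\hL$.
Let $T_k(x_\alpha+d_\alpha\cos\tau)=\cos k\tau$ be the Chebyshev polynomials of $\sigma_\alpha$.
If $\varphi=\sum\varphi_kT_k$ on $\sigma_\alpha$, define there
\begin{equation}\label{D}
D\varphi=\omega_\alpha\sum_{k\ge1}k\varphi_kT_k
=\frac{1}{\pi^2|X(x)|^{1/2}}\,\mathrm{p.v.}\!\int_{\sigma_\alpha}\frac{\varphi'(y)|X(y)|^{1/2}}{x-y}\,dy .
\end{equation}
This is the operator $\overline D$ of \cite{S13}. It is symmetric, it is bounded from $C^1(J)$ to $\mathcal{H}$ by
Parseval's identity, and $D\varphi$ has zero mass on each interval. On $\sigma_\alpha$ one has the classical formulas
$L\omega_\alpha=\log(d_\alpha/2)$ and $L(T_k\omega_\alpha)=-T_k/k$, $k\geq1$. They give
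\begin{equation}\label{DL}
\hL D\varphi=(\omega_\alpha,\varphi)-\varphi,\qquad D\hL u=(u,\mathbf{1}_{\sigma_\alpha})\omega_\alpha-u
\qquad\text{on }\sigma_\alpha .
\end{equation}
For $t\in[0,1]$ the operator $\G_t=(1-tD\tL)^{-1}$ is well defined on measures on $\sigma$ (Lemma \ref{l:G}).
Put $\G=\G_1$.

We now define the path of models. On $J_\alpha$ let
\[P_0=\frac{4\mu_\alpha}{d_\alpha^2},\qquad
V_0(x)=\mu_\alpha\Big(\frac{2(x-x_\alpha)^2}{d_\alpha^2}-1+2\log\frac{d_\alpha}2\Big),\qquad V_1=V-2\tL\rho,\]
and for $s\in[0,1]$ let
\begin{gather}
P_s=(1-s)P_0+sP,\qquad V_s=(1-s)V_0+sV_1,\qquad \rho_s=\frac1{2\pi}P_s|X|^{1/2}\mathbf{1}_\sigma,\notag\\
\nu_s=\sum_\alpha\Big(\frac{\delta_{a_\alpha}+\delta_{b_\alpha}}4-\frac{\omega_\alpha}2\Big)-\frac12D\log P_s,
\qquad\nu=\nu_1.\label{nu}
\end{gather}
Then $\rho_0$ is a semicircle density of mass $\mu_\alpha$ on each $\sigma_\alpha$. The function
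$v_s=2\hL\rho_s-V_s$ vanishes on $\sigma$, and $v_1=v$.
The wall is a fixed function $w$, smooth inside $J$, which vanishes on $\sigma_{\varepsilon/2}$, is nondecreasing in the
distance to $\sigma$, and equals $-\log\mathrm{dist}(x,\partial J)$ near $\partial J$.

Given $\bar n=(n_1,\dots,n_q)$ with $\sum n_\alpha=n$, place $n_\alpha$ of the eigenvalues in $J_\alpha$ and set
\[\Delta_\alpha=n_\alpha-n\mu_\alpha,\qquad\omega_\Delta=\sum_\alpha\Delta_\alpha\omega_\alpha,\qquad
\xi=\sum_i\delta_{\lambda_i}-n\rho_s .\]
With $K^\circ[u,u]=\iint_{x\ne y}K\,du\,du$, define
\begin{gather}
\sH=\hL^\circ[\xi,\xi]+t\tL[\xi,\xi]+n\N[v_s-w]+(\xi,h),\label{Hst}\\
\sQ(s,t,h)=\frac1{n_1!\cdots n_q!}\int_{J_1^{n_1}\times\dots\times J_q^{n_q}}e^{\theta\sH}\,d\lambda .\notag
\end{gather}
Below, $\E$ is the expectation for the density proportional to $e^{\theta\sH}$ on this domain. Throughout, $n$ is large,
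and the constants $c,C>0$ and those in $O(\cdot)$ do not depend on $n,\bar n,s,t,h$.
Our first theorem gives the two moments that we need.

\begin{theorem}\label{t:1}
Assume C1 and C2. Let $\eta=n^{-1/2}\log n$, $|\Delta|\le n\eta$ and $\|h\|\le n^{1/2}$. Put
\[\Lambda=\log^2n+|\Delta|+\|h\|,\qquad M=\G_t\big(\omega_\Delta+\gamma\nu_s+\tfrac12Dh\big).\]
Then for $\varphi\in C^5(J)$, and uniformly for $K$ in a bounded subset of $C^\infty(J\times J)$,
\begin{align}
\E(\xi,\varphi)&=(M,\varphi)+O(\eta^{1/3}\Lambda\|\varphi\|_5),\label{m1}\\
\E K[\xi,\xi]&=K[M,M]+\beta^{-1}\Tr\G_tDK+O(\eta^{1/3}\Lambda^2).\label{m2}
\end{align}
\end{theorem}

Traces and determinants are taken in $\mathcal{H}$. To state the main theorem, let $\psi^{(\alpha)}\in\mathcal{H}$ be
the solution of $-L\psi^{(\alpha)}=\mathbf{1}_{\sigma_\alpha}$ on $\sigma$. Define a positive definite matrix
$\mathcal{Q}$ and a vector $I[h]$ by
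\[\mathcal{Q}_{\alpha\alpha'}=-L[\psi^{(\alpha)},\psi^{(\alpha')}]=(\psi^{(\alpha')},\mathbf{1}_{\sigma_\alpha}),\qquad
I_\alpha[h]=\sum_{\alpha'}(\mathcal{Q}^{-1})_{\alpha\alpha'}(\psi^{(\alpha')},h).\]
The theta function is
\begin{equation}\label{theta}
\Theta_n[h]=\sum_{\Delta}e^{W_h(\Delta)},\qquad
W_h(\Delta)=-\theta(\mathcal{Q}^{-1}\Delta,\Delta)+\theta(\Delta,I[h])+(\theta-1)(\Delta,I[\log\rho]),
\end{equation}
where $\Delta$ runs over the points of $\mathbb{Z}^q-n(\mu_1,\dots,\mu_q)$ with $\sum\Delta_\alpha=0$.

For the Gaussian potential, Mehta's integral (see \cite{Fo}) and Stirling's formula give
\begin{gather}
\frac{Q_{k,\beta}[x^2/2]}{k!}=(2\pi)^{k/2}(\theta k)^{-(\theta k^2+(1-\theta)k)/2}
\prod_{j=1}^k\frac{\Gamma(j\theta)}{\Gamma(\theta)}=e^{-3\theta k^2/4+F_\beta(k)+O(1/k)},\label{Mehta}\\
F_\beta(k)=k(\theta-1)\Big(\log k\theta-\frac12\Big)+k\log\frac{2\pi}{\Gamma(\theta)}+c_\beta\log k+c_\beta^{(1)},
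\qquad c_\beta=\frac\beta{24}-\frac14+\frac1{6\beta},\notag
\end{gather}
where $c^{(1)}_\beta$ depends only on $\beta$. Finally, with $p=\log(P/P_0)$, the one-cut constants are
\begin{equation}\label{r}
r_\alpha=\frac{\theta\gamma^2}4\int_{\sigma_\alpha}p\,Dp+\frac{\theta\gamma^2}2(\omega_\alpha,p)
-\frac{1+5\theta\gamma^2}{24}\big(p(a_\alpha)+p(b_\alpha)\big).
\end{equation}

\begin{theorem}\label{t:2}
Assume C1 and C2, and let $0<\kappa<1/6$. Uniformly for $\|h\|\le n^{1/2}$,
\begin{equation}\label{asZ}
Z_{n,\beta}[h]=\exp\Big\{\frac\beta8(\G Dh,h)+\Big(1-\frac\beta2\Big)(\G\nu,h)
+O\big(n^{-\kappa}(1+\|h\|^2)\big)\Big\}\frac{\Theta_n[h]}{\Theta_n[0]} .
\end{equation}
Moreover,
\begin{equation}\label{asQ}
\frac{Q_{n,\beta}[V]}{n!}=\mathcal{Z}_{n,\beta}\,
\frac{\exp\big\{\frac2\beta\big(\frac\beta2-1\big)^2\tL[\G\nu,\nu]\big\}}{\det^{1/2}(1-D\tL)}\,
\Theta_n[0]\,\big(1+O(n^{-\kappa})\big),
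\end{equation}
where
\begin{align*}
\log\mathcal{Z}_{n,\beta}&=\theta n^2\mathcal{E}[V]+n(\theta-1)(\rho,\log\rho)+B_n+\sum_\alpha r_\alpha,\\
B_n&=F_\beta(n)+n(\theta-1)\big(\log2\pi-\tfrac12\big)+(q-1)\big(c_\beta\log n+c_\beta^{(1)}\big)
+c_\beta\sum_\alpha\log\mu_\alpha .
\end{align*}
\end{theorem}

\begin{remark}\rm
This is Theorem 2 of \cite{S13}, with five derivatives of $h$ instead of six. We have corrected some misprints of its
arXiv version.
\begin{itemize}
\item The centering by $n(\rho,h)$, the factor $n!$ and the sign of $(\G\nu,h)$ are the ones required by
the one-cut Theorem 1 of that paper.
\item The numerical constants in $F_\beta$ and $B_n$, the sign in front of $c_\beta$ and the term $(q-1)c_\beta^{(1)}$ are
dictated by (\ref{Mehta}).
\item The number $r_\alpha$ is the constant $r_\beta[\mu_\alpha^{-1}\rho\mathbf{1}_{\sigma_\alpha}]$, given there by a triple
integral; see Remark \ref{r:r}.
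\item The remainder is printed there as cubic in $h$. For small $h$ this would make the limiting formula for the
mean exact for finite $n$, which fails for Gaussian $V$ and $h(x)=x^4$. Hence the summand $1$ in (\ref{asZ}).
\end{itemize}
\end{remark}

\begin{remark}\rm
Let $h=h_1+zh_2$, where $h_1,h_2$ are real and of bounded norm. Both $Z_{n,\beta}[h]$ and the main term of (\ref{asZ}) are
analytic and uniformly bounded for $|z|\le2$, and they differ by $O(n^{-\kappa})$ on $[-2,2]$. By the two constants theorem
they differ by $O(n^{-\kappa'})$ for $|z|\le1$, with some $\kappa'>0$. This covers complex test functions. By Cauchy's formula,
the mean and the variance of $\N[h]$ can be found by differentiating (\ref{asZ}).
\end{remark}

Section \ref{s:2} proves Theorem \ref{t:1} and Section \ref{s:3} deduces Theorem \ref{t:2} from it. Three elementary lemmas
are proved in Section \ref{s:4}. The only results on $\beta$ models that we use without proof are (\ref{Mehta}) and the
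standard localization bound (\ref{loc}).

\section{Proof of Theorem \ref{t:1}}\label{s:2}

Let $\|\xi\|_*$ be the norm of $\xi$ in the dual of the Sobolev space $H^1(J)$. The first lemma is an energy bound of the
usual kind (cf.\ \cite{BPS,MM}).

\begin{lemma}\label{l:E}
For all $\bar n,s,t$ and $\|h\|\le n^{1/2}$,
\begin{equation}\label{energy}
\sH\le-c\|\xi\|_*^2+(1-t)|\Delta|^2+Cn\log n\quad\text{a.e.},\qquad
\int e^{\theta\sH}d\lambda\ge e^{-C(n+|\Delta|^2)}.
\end{equation}
\end{lemma}

The second is Tricomi's inversion formula, with the wall included in the denominator.

\begin{lemma}\label{l:f}
For $g\in C^2(J)$ define
\begin{equation}\label{f}
f(x)=\frac{1}{P_s(x)+w'(x)X^{-1/2}(x)}\int\frac{g(x)-g(y)}{x-y}\,\omega_\alpha(y)\,dy,\qquad x\in J_\alpha .
\end{equation}
Then $f=0$ on $\partial J$, $\|f\|_k\le C_k\|g\|_{k+1}$ for all $k\geq 0$, and
\begin{gather}
2\int_{\sigma_\alpha}\frac{f(x)-f(y)}{x-y}\rho_s(y)\,dy-(V_s+w)'(x)f(x)=(\omega_\alpha,g)-g(x),\qquad x\in J_\alpha,\label{f1}\\
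(f\rho_s)'=-\tfrac12Dg,\qquad (\rho_s,f')=-\tfrac12(Dg,\log\rho_s)=(\nu_s,g).\label{f2}
\end{gather}
\end{lemma}

The third is the Fredholm alternative, used for the same purpose in \cite{BGK}.

\begin{lemma}\label{l:G}
For each $k\ge1$ the operator $G_t=(1-t\tL D)^{-1}$ is bounded on $C^k(J)$, uniformly in $t\in[0,1]$.
The inverse $\G_t$ exists and equals $1+tDG_t\tL$. Moreover, $(\G_tu,\varphi)=(u,G_t\varphi)$, $\G_tD=DG_t$ and
$\tL\G_t=G_t\tL$.
\end{lemma}

\noindent\textit{The loop equation.} Given $\varphi\in C^4(J)$, let $g=G_t\varphi$, take $f$ from (\ref{f}), and put
$\partial_f=\sum_if(\lambda_i)\partial/\partial\lambda_i$. The density $e^{\theta\sH}$ is absolutely continuous in each
variable and $f$ vanishes on $\partial J$. So for any $C^1$ function $\Phi$ of the eigenvalues,
\begin{equation}\label{ibp}
\E\big\{\big(\partial_f\sH+\theta^{-1}\N[f']\big)\Phi\big\}=-\theta^{-1}\E\,\partial_f\Phi .
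\end{equation}
Let $K_f(x,y)$ be $\frac{f(x)-f(y)}{x-y}$ if $x,y$ lie in the same $J_\alpha$, and $t$ times this ratio otherwise.
Written out, (\ref{Hst}) is
\begin{equation}\label{H2}
\sH=\sum_{i\ne j}\hL(\lambda_i,\lambda_j)-n\N[V_s+w]+n^2\hL[\rho_s,\rho_s]+t\tL[\xi,\xi]+(\xi,h).
\end{equation}
Apply $\partial_f$, add and subtract the terms $i=j$, and substitute $\sum\delta_{\lambda_i}=n\rho_s+\xi$.
The term of order $n^2$ is $n^2(\rho_s,v_s'f)=0$, and (\ref{f1}) gives
\[\partial_f\sH+\theta^{-1}\N[f']=n(\omega_\Delta-\xi,g)+n\big(\rho_s,\gamma f'+f\,(h+2t\tL\xi)'\big)+nR(\varphi),\]
where
\begin{equation}\label{R}
R(\varphi)=n^{-1}\big(\xi,\;K_f\xi+\gamma f'+fh'\big).
\end{equation}
By (\ref{f2}), the middle term equals $n(\gamma\nu_s+\frac12Dh,g)+n(\xi,t\tL Dg)$. Since $g-t\tL Dg=\varphi$,
identity (\ref{ibp}) becomes
\begin{equation}\label{loop}
\E\big\{\big((\xi-M,\varphi)-R(\varphi)\big)\Phi\big\}=\frac1{\theta n}\,\E\,\partial_f\Phi .
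\end{equation}

\noindent\textit{The remainder.} Write $\|Y\|_{\E}=(\E Y^2)^{1/2}$. Take $\Phi=(\xi-M,\varphi)$ in (\ref{loop}).
Then $\partial_f\Phi=\N[f\varphi']$, so $\|\Phi\|_\E^2\le\|R(\varphi)\|_\E\|\Phi\|_\E+C\|\varphi\|_1^2$.
The total variation of $M$ is at most $C\Lambda$. Hence
\begin{equation}\label{A}
\|(\xi,\varphi)\|_\E\le\|R(\varphi)\|_\E+C\Lambda\|\varphi\|_1 .
\end{equation}
In the other direction, we claim that for $k\ge1$
\begin{equation}\label{B}
\|(\xi,\varphi)\|_\E\le A\|\varphi\|_k\ \text{ for all }\varphi\quad\Longrightarrow\quad
\|R(\varphi)\|_\E\le C_k\,\eta\,(A+\Lambda)\|\varphi\|_{k+3}\ \text{ for all }\varphi .
\end{equation}
Indeed, by (\ref{energy}) we have $\|\xi\|_*\le Cn\eta$ outside an event of probability at most $e^{-n}$. That event is
negligible, because always $|R(\varphi)|\le Cn\|\varphi\|_2$. On its complement (\ref{R}) gives
\[|R(\varphi)|\le C\eta\big(\|K_f\xi\|_{H^1(J)}+\Lambda\|f\|_2\big).\]
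The hypothesis of (\ref{B}), applied to $K_f(x,\cdot)$ and $\partial_xK_f(x,\cdot)$, yields
\[\E\|K_f\xi\|_{H^1(J)}^2=\int_J\E\big\{(\xi,K_f(x,\cdot))^2+(\xi,\partial_xK_f(x,\cdot))^2\big\}dx\le C_kA^2\|f\|_{k+2}^2 .\]
As $\|f\|_{k+2}\le C_k\|\varphi\|_{k+3}$, this proves (\ref{B}).

The same bound on $\|\xi\|_*$, with the trivial bound $\|\xi\|_*\le Cn$ on the exceptional event, shows that the hypothesis of
(\ref{B}) holds for $k=1$, $A=Cn\eta$. Since $n\eta^2=\log^2n\le\Lambda$, (\ref{B}) and (\ref{A}) give
\begin{equation}\label{pass1}
\|R(\varphi)\|_\E+\|(\xi,\varphi)\|_\E\le C\Lambda\|\varphi\|_4 .
\end{equation}
Now (\ref{B}) applies with $k=4$, $A=C\Lambda$, and gives $\|R(\varphi)\|_\E\le C\eta\Lambda\|\varphi\|_7$.
If $\|\varphi\|_5\le1$, extend $\varphi$ to $\mathbb{R}$ and mollify it at scale $\eta^{1/3}$. The result $\varphi^*$ satisfies
$\|\varphi-\varphi^*\|_4\le C\eta^{1/3}$ and $\|\varphi^*\|_7\le C\eta^{-2/3}$. Since $R$ is linear in $\varphi$,
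\begin{equation}\label{pass2}
\|R(\varphi)\|_\E\le C\eta^{1/3}\Lambda\|\varphi\|_5 .
\end{equation}

\noindent\textit{The two moments.} For $\Phi=1$, (\ref{loop}) and (\ref{pass2}) give (\ref{m1}).
For $\Phi=(\xi,\widetilde\varphi)$, the right side of (\ref{loop}) is, by (\ref{f2}),
\[\theta^{-1}(\rho_s,f\widetilde\varphi\,')+(\theta n)^{-1}\E(\xi,f\widetilde\varphi\,')
=\beta^{-1}(\G_tD\varphi,\widetilde\varphi)+O(\eta\|\varphi\|_2\|\widetilde\varphi\|_2).\]
Using (\ref{m1}), (\ref{pass1}), (\ref{pass2}) and the Schwarz inequality on the left side, we get
\[\E(\xi,\varphi)(\xi,\widetilde\varphi)=(M,\varphi)(M,\widetilde\varphi)+\beta^{-1}(\G_tD\varphi,\widetilde\varphi)
+O(\eta^{1/3}\Lambda^2\|\varphi\|_5\|\widetilde\varphi\|_5).\]
This is (\ref{m2}) for $K(x,y)=\varphi(x)\widetilde\varphi(y)$. A general $K$ extends to a smooth periodic function.
Its Fourier series expresses it as $\sum_j\varphi_j(x)\widetilde\varphi_j(y)$ with
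$\sum_j\|\varphi_j\|_5\|\widetilde\varphi_j\|_5\le C$. Therefore $DK$ is of trace class, and (\ref{m2}) follows by summation.
\hfill$\square$

\section{Proof of Theorem \ref{t:2}}\label{s:3}

We start with the usual restriction to a neighborhood of $\sigma$ (see \cite{BPS}, \cite[Ch.~11]{PS}, and
\cite[Section~3]{BG2} for potentials depending on $n$). Let $U$ be a continuous potential satisfying (\ref{growth}),
with equilibrium measure $\rho_U$, such that $2L\rho_U-U$ is maximal only on $\mathrm{supp}\,\rho_U$. Let $U_n$ be continuous and
converge to $U$ uniformly on $\mathbb{R}$. Then for every neighborhood $\mathcal{O}$ of $\mathrm{supp}\,\rho_U$ there is $c>0$
such that, in the model with potential $U_n$ and for large $n$,
\begin{equation}\label{loc}
\mathrm{Prob}\{\lambda_i\notin\mathcal{O}\text{ for some }i\}\le e^{-cn}.
\end{equation}

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $\sigma_{\varepsilon/2}$ and to $1$ outside $J$. The bound applies to
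$U=V+\frac12\chi v$, whose equilibrium measure is $\rho$, and $U_n=U-n^{-1}(1-\chi)h$. It is uniform in
$\|h\|\le n^{1/2}$, since $h$ may depend on $n$. By C2 and (\ref{growth}), $|v|\ge c(1+|V|)$ outside $\sigma_{\varepsilon/2}$.
So $U_n\le V-h/n$, with equality on $\sigma_{\varepsilon/2}$. Hence $\sigma_{\varepsilon/2}^n$ carries all but a fraction $e^{-cn}$
of $Q_{n,\beta}[V-h/n]$, and inserting the wall changes this integral by a factor $1+O(e^{-cn})$. For $s=t=1$ we have
$\sH=H-n^2\mathcal{E}[V]-n\N[w]+(\xi,h)$. Therefore
\begin{equation}\label{sum}
\frac{Q_{n,\beta}[V]}{n!}\,Z_{n,\beta}[h]=e^{\theta n^2\mathcal{E}[V]}\big(1+O(e^{-cn})\big)\sum_{\bar n}\sQ(1,1,h).
\end{equation}

For $t=1$, (\ref{energy}) and $|\Delta|\le C\|\xi\|_*$ bound the sum of the terms with $|\Delta|>n\eta$ by $e^{-cn\log^2n}$.
A term with $|\Delta|\le q$ is at least $e^{-Cn\log n}$. So (\ref{sum}) remains true with the sum restricted to
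$|\Delta|\le n\eta$. We compute each of these terms along the path
\[(0,0,0)\longrightarrow(1,0,0)\longrightarrow(1,1,0)\longrightarrow(1,1,h).\]
The sign $\simeq$ means equality up to $O(\eta^{1/3}\Lambda^2)$.

\medskip\noindent\textit{Step 1. The Gaussian point.} The integral $\sQ(0,0,0)$ is a product over the intervals.
In the factor with index $\alpha$, write $k=n_\alpha$, $N=n\mu_\alpha$, and substitute
$\lambda_i=x_\alpha+\frac12d_\alpha(k/N)^{1/2}y_i$. This gives the model (\ref{model}) with $k$ eigenvalues and potential $y^2/2$,
from which the wall can be removed by (\ref{loc}). By (\ref{H2}), (\ref{Mehta}) and the value
$\mu_\alpha^2(\log\frac{d_\alpha}2-\frac14)$ of the energy of $\rho_0\mathbf{1}_{\sigma_\alpha}$, the logarithm of the factor is
\[F_\beta(k)+\big(\theta\Delta_\alpha^2+(1-\theta)k\big)\log\frac{d_\alpha}2
+\Big[\frac{\theta k^2+(1-\theta)k}2\log\frac kN-\frac\theta4\Delta_\alpha(2k+\Delta_\alpha)\Big]+O(n^{-1}).\]
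Expanding $\log(k/N)=-\log(1-\Delta_\alpha/k)$ shows that the bracket is $\simeq(1-\theta)\Delta_\alpha/2$, and these terms add up to zero.
Next, again because $\sum\Delta_\alpha=0$,
\[\sum_\alpha F_\beta(n_\alpha)\simeq B_n+(\theta-1)\Big(\sum_\alpha n_\alpha\log\mu_\alpha+n\big(\tfrac12-\log2\pi\big)\Big).\]
The logarithm of the semicircle density on $[-2,2]$ has mean $\frac12-\log2\pi$ under the semicircle law and mean $-\log2\pi$
under the arcsine law. By scaling,
\[(n\rho_0+\omega_\Delta,\log\rho_0)=\sum_\alpha n_\alpha\log\frac{2\mu_\alpha}{d_\alpha}+n\big(\tfrac12-\log2\pi\big).\]
Altogether,
\begin{equation}\label{step1}
\log\sQ(0,0,0)\simeq B_n+\theta\hL[\omega_\Delta,\omega_\Delta]+(\theta-1)(n\rho_0+\omega_\Delta,\log\rho_0).
\end{equation}

\medskip\noindent\textit{Step 2. Changing the potential.} Let $t=0$ and $h=0$, so that $M=\omega_\Delta+\gamma\nu_s$.
A dot denotes $\partial_s$. Since $\dot V=2\hL\dot\rho$ on $\sigma$, (\ref{H2}) gives $\dot\sH=-n(\xi,\dot V)$.
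The measure $\dot\rho$ has zero mass on each interval. So $(\omega_\alpha,\dot V)=0$, and $D\dot V=-2\dot\rho$ by (\ref{DL}).
Then (\ref{f2}) gives
\[(M,\dot V)=\gamma(\dot\rho,\log\rho_s)=\gamma\,\partial_s(\rho_s,\log\rho_s).\]
Use the exact identity (\ref{loop}) with $\varphi=\dot V$ and $\Phi=1$, and evaluate $n\E R(\dot V)$ by Theorem \ref{t:1}.
With $f$ given by (\ref{f}) for $g=\dot V$, we find
\begin{equation}\label{ds}
\partial_s\log\sQ\simeq n(\theta-1)\partial_s(\rho_s,\log\rho_s)-\theta\big(K_f[M,M]+\gamma(M,f')\big)-\tfrac12\Tr DK_f .
\end{equation}

The last two terms are sums over the intervals. Fix one interval and drop the index $\alpha$. Let $p_s=\log(P_s/P_0)$.
Dividing the identity $(f\rho_s)'=-\frac12D\dot V=\dot\rho$ by $\rho_s$, we get
\begin{equation}\label{pdot}
\dot p_s=f'+fp_s'+\frac f2\Big(\frac1{x-a}+\frac1{x-b}\Big).
\end{equation}
The left side is bounded, so $f(a)=f(b)=0$, and $f'=\frac23\dot p_s$ at $a$ and at $b$.

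Write $M=\frac\gamma4(\delta_a+\delta_b)+u$, where $u=(\Delta-\frac\gamma2)\omega-\frac\gamma2Dp_s$.
By (\ref{DL}), $\mathrm{p.v.}\int\frac{u(y)dy}{x-y}=(Lu)'=\frac\gamma2p_s'$ on $(a,b)$. Since $fu$ is bounded and $u\in L_{3/2}$,
we may split the difference quotient to obtain $K_f[u,u]=2(u,f(Lu)')=\gamma(u,fp_s')$. The cross terms between $u$ and the
atoms give $\frac\gamma2(u,\frac f{x-a}+\frac f{x-b})$. The atoms alone give $\frac{\gamma^2}{16}(f'(a)+f'(b))$.
Adding $\gamma(M,f')$ and using (\ref{pdot}), we obtain
\[K_f[M,M]+\gamma(M,f')=\gamma(u,\dot p_s)+\frac{5\gamma^2}{24}\big(\dot p_s(a)+\dot p_s(b)\big).\]

For the trace, note that $f$ is analytic near $[a,b]$. With $e_z(x)=(z-x)^{-1}$ we thus have
$K_f(x,y)=\frac1{2\pi i}\oint f(z)e_z(x)e_z(y)dz$ on $[a,b]^2$. For $g=e_z$ the integral in (\ref{f}) equals $e_zX^{-1/2}(z)$,
so by (\ref{f2})
\[(De_z,e_z)=\frac1{\pi X^{1/2}(z)}\int_a^b\frac{|X(x)|^{1/2}}{(z-x)^3}\,dx=\frac{d^2}{2X^2(z)} .\]
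Taking residues,
\[\Tr DK_f=\frac1{2\pi i}\oint\frac{d^2f(z)}{2X^2(z)}\,dz=\frac{f'(a)+f'(b)}8=\frac{\dot p_s(a)+\dot p_s(b)}{12}.\]

Finally, $\int_0^1(u,\dot p_s)ds=(\Delta-\frac\gamma2)(\omega,p)-\frac\gamma4(Dp,p)$, and $p=\log(\rho/\rho_0)$.
Integrate (\ref{ds}) over $s$ and add (\ref{step1}). With $r_\alpha$ as in (\ref{r}), the result is
\begin{equation}\label{step2}
\log\sQ(1,0,0)\simeq B_n+\sum_\alpha r_\alpha+\theta\hL[\omega_\Delta,\omega_\Delta]+(\theta-1)(n\rho+\omega_\Delta,\log\rho).
\end{equation}

\begin{remark}\label{r:r}\rm
Put $u_s^{(0)}(z)=\gamma\int_{[a,b]}e_z\,d\nu_s$. Inserting the contour formula for $K_f$ in (\ref{ds}) at $\Delta=0$,
and writing $f$ as a Cauchy integral, we find
\[r_\alpha=\frac\theta{(2\pi)^2}\int_0^1ds\oint\frac{\dot V(z)\,dz}{X^{1/2}(z)}\oint
\frac{\big((u^{(0)}_s)^2-\gamma(u^{(0)}_s)'+\frac{d^2}{2\beta}X^{-2}\big)(\zeta)}{(z-\zeta)P_s(\zeta)}\,d\zeta ,\]
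where the $\zeta$ contour lies inside the $z$ contour. This is the integral defining $r_\beta$ in \cite{S13}, with the factors
$\theta$ and $d^2/2\beta$ restored. Both equal $1$ when $\beta=d=2$. For $\beta=2$, (\ref{r}) is the familiar genus one term.
For general $\beta$, terms of this order were studied formally in \cite{CE}.
\end{remark}

\noindent\textit{Step 3. Switching on the interaction and the test function.} Let $s=1$ and $m=\omega_\Delta+\gamma\nu$.
We have $\partial_t(t\G_t)=\G_t^2$, and $\tL[\G_t^2m,m]=\tL[\G_tm,\G_tm]$ by Lemma \ref{l:G}. So (\ref{m2}) gives
\begin{align*}
\partial_t\log\sQ(1,t,0)=\theta\,\E\tL[\xi,\xi]&\simeq\theta\tL[\G_tm,\G_tm]+\tfrac12\Tr\G_tD\tL\\
&=\partial_t\Big(\theta t\,\tL[\G_tm,m]-\tfrac12\log\det(1-tD\tL)\Big).
\end{align*}
The determinant is positive, since it equals $1$ at $t=0$ and does not vanish on $[0,1]$. In the same way, (\ref{m1}) gives
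for $\tau\in[0,1]$
\[\partial_\tau\log\sQ(1,1,\tau h)=\theta\,\E(\xi,h)\simeq\theta(\G m,h)+\tfrac12\theta\tau(\G Dh,h).\]
Integrating both relations, we get
\begin{equation}\label{step3}
\log\frac{\sQ(1,1,h)}{\sQ(1,0,0)}\simeq\theta\tL[\G m,m]-\frac12\log\det(1-D\tL)+\theta(\G m,h)+\frac\beta8(\G Dh,h).
\end{equation}

\medskip\noindent\textit{Step 4. The dependence on $\Delta$.} As in \cite{S13}, consider
$\psi=\G\omega_\Delta=\omega_\Delta+D\tL\psi$. It has mass $\Delta_\alpha$ on $\sigma_\alpha$. By (\ref{DL}), $L\psi=\hL\psi+\tL\psi$
is a constant $-y_\alpha$ on each $\sigma_\alpha$. Hence $\psi=\sum y_\alpha\psi^{(\alpha)}$, and comparing masses gives
$y=\mathcal{Q}^{-1}\Delta$. It follows that
\[(\psi,h)=(\Delta,I[h]),\qquad
\hL[\omega_\Delta,\omega_\Delta]+\tL[\psi,\omega_\Delta]=L[\psi,\omega_\Delta]=-(\mathcal{Q}^{-1}\Delta,\Delta).\]
Here we used that $\hL\omega_\Delta$ is constant on each interval, so $\hL[\omega_\Delta,\omega_\Delta]=\hL[\psi,\omega_\Delta]$.
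The form $\tL[\G\,\cdot,\cdot]$ is symmetric by Lemma \ref{l:G}. So the cross term in $\theta\tL[\G m,m]$ is, by (\ref{f2}),
\[2\theta\gamma(\nu,\tL\psi)=(\theta-1)(D\tL\psi,\log\rho)=(\theta-1)(\psi-\omega_\Delta,\log\rho).\]
Thus the terms of (\ref{step2}) and (\ref{step3}) that contain $\Delta$ add up to $W_h(\Delta)$ of (\ref{theta}):
\begin{equation}\label{step4}
\log\sQ(1,1,h)=S_n[h]+W_h(\Delta)+O(\eta^{1/3}\Lambda^2),
\end{equation}
where
\[S_n[h]=\log\mathcal{Z}_{n,\beta}-\theta n^2\mathcal{E}[V]+\theta\gamma^2\tL[\G\nu,\nu]-\frac12\log\det(1-D\tL)
+(1-\theta)(\G\nu,h)+\frac\beta8(\G Dh,h).\]

\medskip\noindent\textit{Step 5. Summation.} On the hyperplane $\sum\Delta_\alpha=0$, the quadratic function $W_h$ is maximal at a
point $\Delta^*$ with $|\Delta^*|\le C(1+\|h\|)=o(n\eta)$. Some point of the lattice in (\ref{theta}) lies within distance $C$ of $\Delta^*$.
Hence the probability weights $\pi_\Delta=e^{W_h(\Delta)}/\Theta_n[h]$ satisfy $\pi_\Delta\le Ce^{-c|\Delta-\Delta^*|^2}$, and so
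\[\sum_{|\Delta|\le n\eta}\pi_\Delta\,e^{\pm C\eta^{1/3}|\Delta-\Delta^*|^2}=1+O(\eta^{1/3}).\]
Since $\Lambda^2\le C(\log^4n+\|h\|^2+|\Delta-\Delta^*|^2)$, relations (\ref{sum}) and (\ref{step4}) yield
\[\frac{Q_{n,\beta}[V]}{n!}\,Z_{n,\beta}[h]=\Theta_n[h]\exp\Big\{\theta n^2\mathcal{E}[V]+S_n[h]
+O\big(\eta^{1/3}(\log^4n+\|h\|^2)\big)\Big\}.\]
For $h=0$ this is (\ref{asQ}). Dividing by that case gives (\ref{asZ}).\hfill$\square$

\section{Auxiliary results}\label{s:4}

We first note that
\begin{equation}\label{v'}
v_s'=-P_sX^{1/2}\quad\text{on }J\setminus\sigma,\qquad\text{and hence}\quad v_s\le0\quad\text{on }J.
\end{equation}
Indeed, the function $2\int_{\sigma_\alpha}\frac{\rho_s(y)dy}{z-y}+P_s(z)X^{1/2}(z)$ is bounded near $J_\alpha$ and has the same
boundary value $V_s'$ on both sides of $\sigma_\alpha$. So it is analytic near $J_\alpha$ and equals $V_s'$ there.

\medskip\noindent\textit{Proof of Lemma \ref{l:E}.}
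We use P\'olya's decomposition into triangular kernels $\Pi_r(x,y)=(1-|x-y|/r)_+$:
\[\log|x-y|=\log2-\Pi_2(x,y)-\int_0^2\Pi_r(x,y)\frac{dr}r,\qquad0<|x-y|\le2 .\]
Suppose the $\lambda_i$ are distinct, and let $u$ be either $\xi$ or its restriction $\xi_\alpha$ to $J_\alpha$. Then
\[\Pi_r[u,u]=\frac1r\int u\big((z-r,z]\big)^2dz\ge0,\qquad \Pi_r^\circ[u,u]\ge\Pi_r[u,u]-n .\]
We use this for $r\ge1/n$. For $r<1/n$ we keep only the negative cross term between the eigenvalues and $n\rho_s$, which gives
$\Pi_r^\circ[u,u]\ge-2n^2r\sup\rho_s$. Consequently
\[L^\circ[u,u]\le(u,1)^2-\Pi_2[u,u]+Cn\log n .\]
Let $F(z)=u((-1,z])$. For $\varphi\in H^1(J)$, boundedly extended to $[-1,1]$, we have $(u,\varphi)=F(1)\varphi(1)-\int F\varphi'$. So
\[\Pi_2[u,u]=\frac12\int_{-1}^1\big(F^2+(F(1)-F)^2\big)dz\ge c\|u\|_*^2 .\]
Now $\hL^\circ[\xi,\xi]+t\tL[\xi,\xi]=(1-t)\sum_\alpha L^\circ[\xi_\alpha,\xi_\alpha]+tL^\circ[\xi,\xi]$, where $(\xi_\alpha,1)=\Delta_\alpha$,
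$(\xi,1)=0$ and $\sum\|\xi_\alpha\|_*^2=\|\xi\|_*^2$. Together with $v_s-w\le0$ and $|(\xi,h)|\le Cn^{1/2}\|\xi\|_*$, this proves the
first bound.

For the second, apply Jensen's inequality with independent $\lambda_i$, those in $J_\alpha$ having the bounded density
$\varrho_\alpha=\mu_\alpha^{-1}\rho_s\mathbf{1}_{\sigma_\alpha}$. The entropy term is at least $-Cn$. With
$\bar\xi=\sum\Delta_\alpha\varrho_\alpha$, the mean of $\sH$ is
\[(\hL+t\tL)[\bar\xi,\bar\xi]-\sum_\alpha n_\alpha L[\varrho_\alpha,\varrho_\alpha]+(\bar\xi,h)\ge-C(n+|\Delta|^2).\]
This proves the lemma.\hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{l:f}.}
The function $w'X^{-1/2}$ is nonnegative, vanishes near $\sigma$, and has simple poles at $\partial J$. So the prefactor in (\ref{f})
is smooth on $J$, uniformly in $s$, and vanishes on $\partial J$. Denote the integral in (\ref{f}) by $Sg$. The formula
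$\frac{g(x)-g(y)}{x-y}=\int_0^1g'(\tau x+(1-\tau)y)d\tau$ shows that $\|Sg\|_k\le\|g\|_{k+1}$. This gives the bound on $f$.

By (\ref{v'}), for $x\ne a_\alpha,b_\alpha$ the left side of (\ref{f1}) equals
\begin{equation}\label{Xi}
(v_s-w)'f-2\,\mathrm{p.v.}\!\int_{\sigma_\alpha}\frac{(f\rho_s)(y)}{x-y}dy
=-\mathbf{1}_{x\notin\sigma}X^{1/2}Sg-\frac1\pi\,\mathrm{p.v.}\!\int_{\sigma_\alpha}\frac{(|X|^{1/2}Sg)(y)}{x-y}dy .
\end{equation}
Both $P_s$ and $w$ have cancelled. Also $f\rho_s=\frac1{2\pi}|X|^{1/2}Sg$ on $\sigma$. Polynomials are dense in $C^2(J_\alpha)$, and constants
give $f=0$. So it suffices to check (\ref{f1}) and the first identity in (\ref{f2}) for $g=T_k$, $k\ge1$, and by scaling we may take
$\sigma_\alpha=[-1,1]$. Then $ST_k=U_{k-1}$, the Chebyshev polynomial of the second kind, and
\[\frac1\pi\int_{-1}^1\frac{U_{k-1}(y)\sqrt{1-y^2}}{z-y}dy=\big(z-\sqrt{z^2-1}\big)^k=T_k(z)-U_{k-1}(z)\sqrt{z^2-1}.\]
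Hence (\ref{Xi}) equals $-T_k(x)$, both inside and outside $[-1,1]$. At $x=\cos\tau$ we have $f\rho_s=\frac1{2\pi}\sin k\tau$, whose
derivative in $x$ is $-\frac12kT_k\omega_\alpha=-\frac12DT_k$.

Two integrations by parts give $(\rho_s,f')=((f\rho_s)',\log\rho_s)=-\frac12(Dg,\log\rho_s)$. On $\sigma_\alpha$,
\[\log\rho_s=\log P_s+\tfrac12\log|x-a_\alpha|+\tfrac12\log|x-b_\alpha|-\log2\pi .\]
By (\ref{DL}), $\int_{\sigma_\alpha}\log|x-a_\alpha|\,Dg=(\omega_\alpha,g)-g(a_\alpha)$, and likewise at $b_\alpha$.
Comparison with (\ref{nu}) proves the last identity in (\ref{f2}).\hfill$\square$

\medskip\noindent\textit{Proof of Lemma \ref{l:G}.}
The kernel $\tL$ is smooth, so $\tL D$ is compact on $C^k(J)$. Suppose $\varphi=t\tL D\varphi$, and let $u=D\varphi$. By (\ref{DL}),
$-\hL[u,u]=(u,\varphi)=t\tL[u,u]$, that is,
\[(1-t)\hL[u,u]+tL[u,u]=0 .\]
Both forms are negative definite, so $u=0$ and $\varphi=0$. By the Fredholm alternative $G_t$ exists. It is continuous in $t$, and hence
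uniformly bounded on $[0,1]$. The remaining identities follow by multiplying out and from the symmetry of $D$ and $\tL$.
\hfill$\square$

\end{document}
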